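\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\cx}{\operatorname{cx}}
\newcommand{\op}{\mathrm{op}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
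\numberwithin{equation}{subsection}

\begin{document}

\title[Support Varieties for Non-restricted Simple Modules]{Support Varieties for Non-restricted Simple Modules of Semisimple Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be the Lie algebra of a semisimple algebraic group in characteristic $p$. Friedlander and Parshall attached a support variety to each finite dimensional $\g$-module with $p$-character $\chi$, and Premet showed that it consists of nilpotent elements which centralize $\chi$. For $\chi=0$ and $p$ large, the varieties of the simple modules were computed by Drupieski, Nakano and Parshall. We solve the corresponding problem for arbitrary $\chi$ when the central character is regular and $p$ is large. The variety of every such simple module is the whole set of nilpotent elements in the centralizer of $\chi$. Hence its complexity is the dimension of the centralizer minus its rank.
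\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a simply connected semisimple algebraic group over an algebraically closed field $k$ of characteristic $p>0$, and let $\g$ be its Lie algebra. Every simple $\g$-module is a module for exactly one of the reduced enveloping algebras $U_\chi(\g)$, $\chi\in\g^*$. In \cite{FP} Friedlander and Parshall extended the theory of support varieties from the restricted case $\chi=0$ to all of these algebras. The variety $\cV_\g(M)$ of a $U_\chi(\g)$-module $M$ records the $p$-nilpotent elements of $\g$ which fail to act freely on $M$. Its dimension is the complexity of $M$.

Write $\cN$ for the nilpotent cone and $\fz_\g(\chi)$ for the centralizer of $\chi$, and suppose that $p$ exceeds the Coxeter number. In work which grew out of his proof of the Kac--Weisfeiler conjecture \cite{P1}, Premet \cite{P2,P3} showed that
\begin{equation}\label{E:premet}
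\bigcup_{L}\cV_\g(L)=\cN\cap\fz_\g(\chi),
\end{equation}
where $L$ runs over the simple $U_\chi(\g)$-modules. Gordon and Premet \cite{GP} later used estimates for these varieties to study the representation type of blocks.

\subsection{}
Equation \eqref{E:premet} leaves open the problem of finding the variety of an individual simple module. The closest earlier results concern $\chi=0$. There Nakano, Parshall and Vella \cite{NPV} computed the varieties of the Weyl modules. Drupieski, Nakano and Parshall \cite{DNP} then treated the simple modules, assuming Lusztig's character formula, which holds for large $p$. Their proof studies generic dimensions, and so depends on a grading by the weight lattice. Simple $U_\chi(\g)$-modules have no such grading in general. To our knowledge their varieties have not been determined for general $\chi$, even when $p$ is large and the central character is regular.

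In this paper we settle that case. We prove in Theorem~\ref{T:main} that if $p$ exceeds a bound depending only on the root system, then
\[
\cV_\g(L)=\cN\cap\fz_\g(\chi)
\]
for \emph{every} $\chi\in\g^*$ and \emph{every} simple $U_\chi(\g)$-module $L$ with regular central character. In particular, the complexity of $L$ is $\dim Z_G(\chi)-\operatorname{rank}Z_G(\chi)$. For $\chi=0$ this is the regular case of \cite{DNP}.

Two limitations should be stated. The bound on $p$ comes from \cite{BM} and is not explicit. Also, we do not determine the varieties of the simple modules with singular central character.

\subsection{}
The proof uses no formula for characters or dimensions. An element $x\in\cN$ gives a central element $f=x^p-\chi(x)^p$ of $U(\g)$. In Section~\ref{S:hyper} we show that a module on which $x$ acts freely has finite projective dimension over $U(\g)/(f)$. Detecting support on hypersurfaces in this way is an idea of Avramov \cite{A1}, which was adapted to Hopf algebras by Negron and Pevtsova \cite{NP}. In the same section we show that the graded simple modules of a Koszul algebra have infinite projective dimension over every central hypersurface of order at least two. This is an application of the resolution of Shamash \cite{Sh} and Eisenbud \cite{E}.

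Bezrukavnikov and Mirkovi\'c \cite{BM}, building on \cite{BMR}, obtained a Koszul algebra from $U(\g)$ by fixing the central character and restricting to a Slodowy slice. Infinite projective dimension over a quotient of this algebra does not automatically pass back to $U(\g)/(f)$. In Section~\ref{S:slodowy} we prove that it does when $x$ is nilpotent and centralizes $\chi$. The reason is that each critical point of $f$ on the Slodowy variety which lies in the Springer fiber is then a critical point on the whole Grothendieck resolution. In Section~\ref{S:simple} we deduce the theorem, using translation functors and the Kac--Weisfeiler reduction.

\section{Notation}\label{S:notation}

\subsection{}\label{SS:setup}
Fix a triangular decomposition $\g=\fn^-\oplus\fh\oplus\fn^+$ coming from a maximal torus and a Borel subgroup of $G$. Let $\Phi$ be the root system, $W$ the Weyl group, and $\rho$ the half sum of the positive roots. For $\alpha\in\Phi$ let $h_\alpha\in\fh$ be the coroot.

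Throughout, $p$ is larger than a constant which depends only on $\Phi$. We take it large enough that the following hold for $G$ and for the derived group of each Levi subgroup of $G$:
\begin{enumerate}
\item $p$ exceeds the Coxeter number of each simple factor, so that $\cN=\{x\in\g\mid x^{[p]}=0\}$;
\item the Killing form $\kappa$ is nondegenerate, and the theory of $\mathfrak{sl}_2$-triples and Slodowy slices is valid (cf.\ \cite{Sl});
\item Theorem~\ref{T:BM} below holds.
\end{enumerate}
We call $\chi=\kappa(z,-)$ \emph{nilpotent} if $z\in\cN$. Modules are left modules, $\pd_RM$ is the projective dimension of an $R$-module $M$, and $(f)$ is the ideal generated by a central element $f$.

\subsection{The $p$-Center}\label{SS:pcenter}
Let $U=U(\g)$. The elements $x^p-x^{[p]}$, $x\in\g$, generate a central subalgebra $Z_p$, and $U_\chi(\g)$ is the quotient of $U$ by the relations $x^p-x^{[p]}=\chi(x)^p$. All $U_\chi(\g)$-modules will be finite dimensional.

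Let $F:\g\to\g$ be the $p$-semilinear bijection which fixes a Chevalley basis. It preserves the bracket and $\cN$, and $\kappa(Fx,Fy)=\kappa(x,y)^p$. We identify $Z_p$ with the coordinate ring $k[\g]$ by
\begin{equation}\label{E:pcenter}
x^p-x^{[p]}\longmapsto\kappa(Fx,-).
\end{equation}
If $\chi=\kappa(z,-)$, then $Z_p$ acts on $U_\chi(\g)$-modules by evaluation at the point $Fz$.

\subsection{Support Varieties}\label{SS:support}
For $0\ne x\in\cN$, the subalgebra of $U_\chi(\g)$ generated by $x$ is $U_\chi(kx)=k[x]/(x^p-\chi(x)^p)$. We use the rank variety description of the \emph{support variety} of a $U_\chi(\g)$-module $M$:
\[
\cV_\g(M)=\{0\neq x\in\cN\mid M\text{ is not free over }U_\chi(kx)\}\cup\{0\}.
\]
This is a closed cone. Its dimension equals the \emph{complexity} $\cx(M)$, the rate of growth of a minimal projective resolution of $M$. For modules with arbitrary $p$-characters one has
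\begin{equation}\label{E:tensor}
\cV_\g(M\otimes M')=\cV_\g(M)\cap\cV_\g(M').
\end{equation}
These facts are in \cite[Sections 6--7]{FP}. By \cite{P2} one also has
\begin{equation}\label{E:upper}
\cV_\g(M)\subseteq\cN\cap\fz_\g(\chi).
\end{equation}

\subsection{Central Characters}
The algebra $U^G$ acts by scalars on any module generated by a vector of weight $\lambda\in\fh^*$ which is killed by $\fn^+$. This identifies the characters of $U^G$ with the orbits of $W$ on $\fh^*$ under the dot action. We refer to the character given by the orbit of $\lambda$ as the \emph{central character} $\lambda$. It is \emph{regular} if $(\lambda+\rho)(h_\alpha)\ne0$ for all $\alpha\in\Phi$. By our assumption on $p$, the central character $0$ is regular.

\section{Hypersurface Rings}\label{S:hyper}

This section contains three results on projective dimension modulo a single central element. They concern enveloping algebras, Koszul algebras, and regular local rings, respectively.

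\subsection{Enveloping Algebras}
We begin with the link to support varieties.

\begin{prop}\label{P:free}
Let $0\ne x\in\cN$, let $f=x^p-\chi(x)^p\in Z_p$, and let $M$ be a $U_\chi(\g)$-module. If $x\notin\cV_\g(M)$, then $\pd_{U/(f)}M<\infty$.
\end{prop}

\begin{proof}
Let $C=k[x]\subseteq U$. The relative Chevalley--Eilenberg complex, with terms $U\otimes_C\Lambda^i(\g/kx)$, is a finite resolution of the trivial module (cf.\ \cite[Section 9]{BGG}). This holds in any characteristic, since the associated graded complex for the PBW filtration is the Koszul resolution of $k$ over $S(\g/kx)$. Tensoring with $M$ and using the tensor identity, we obtain a finite resolution of $M$ with terms
\[
U\otimes_CM_i,\qquad M_i=\Lambda^i(\g/kx)\otimes M.
\]
The element $x^p$ is primitive and acts as zero on $\g$, hence on $\Lambda^i(\g/kx)$. Therefore $f$ kills $M_i$. Moreover $x$ acts nilpotently on $\Lambda^i(\g/kx)$, so the $C/(f)$-module $M_i$ has a filtration whose factors are isomorphic to $M$. By hypothesis $M$ is free over $C/(f)$, and so $M_i$ is free as well. Thus $U\otimes_CM_i$ is a free $U/(f)$-module.
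\end{proof}

\subsection{Koszul Algebras}\label{SS:koszul}
Let $B=\bigoplus_{i\ge0}B_i$ be a Noetherian graded $k$-algebra with $B_0$ semisimple, and write $B_{\geq c}=\bigoplus_{i\ge c}B_i$. View a simple $B_0$-module as a graded $B$-module concentrated in degree $0$. The algebra $B$ is \emph{Koszul} if each such module has a graded projective resolution $P_\bullet$ in which $P_i$ is generated by finitely many elements of degree $i$. In the next result $f$ need not be homogeneous.

\begin{prop}\label{P:koszul}
Let $B$ be Koszul, let $N$ be a simple $B_0$-module, and let $f\in B_{\ge2}$ be a central element which is not a zero divisor. Then for all $n\geq 0$,
\[
\Ext^n_{B/(f)}(N,N)\cong\bigoplus_{j\ge0}\Ext_B^{n-2j}(N,N).
\]
In particular, $\pd_{B/(f)}N=\infty$.
\end{prop}

\begin{proof}
We carry out the construction of \cite{Sh} and \cite[Section 7]{E}, keeping track of degrees. Let $(P_\bullet,d)$ be a resolution of $N$ as above. A $B$-linear map between finitely generated graded modules is a finite sum of homogeneous maps. Say that it has \emph{order at least $c$} if each of these raises degrees by at least $c$. In the complex $\Hom_B(P_\bullet,P_\bullet)$ the maps of order at least $c$ form a direct summand, because $d$ preserves degrees. Hence a boundary of order at least $c$ is the boundary of a map of order at least $c$. The homology of this complex is $\End_B(N)$ in homological degree $0$, and is zero in positive homological degrees.

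We claim that there are maps $\sigma_j:P_\bullet\to P_{\bullet+2j-1}$ of order at least $2j$, for $j\geq0$, such that $\sigma_0=d$ and
\begin{equation}\label{E:homotopies}
\sum_{a+b=j}\sigma_a\sigma_b=
\begin{cases}f\cdot\operatorname{id},&\text{if }j=1;\\ 0,&\text{if }j\ne1.\end{cases}
\end{equation}
The chain map $f\cdot\operatorname{id}$ has order at least $2$ and induces zero on $N$. This gives $\sigma_1$. Let $j\ge2$, and suppose that $\sigma_a$ has been found for $a<j$. With $t$ a central indeterminate, put
\[
\sigma=\sum_{a<j}\sigma_at^a,\qquad \zeta=\sum_{a=1}^{j-1}\sigma_a\sigma_{j-a}.
\]
Then $\sigma^2-ft\equiv\zeta t^j$ modulo $t^{j+1}$. Since $\sigma$ commutes with $\sigma^2-ft$, it follows that $d$ commutes with $\zeta$. So $\zeta$ is a cycle of homological degree $2j-2>0$ and of order at least $2j$. Therefore $-\zeta=d\sigma_j+\sigma_jd$ for some $\sigma_j$ of order at least $2j$. This proves the claim.

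Now let $\overline P_i=P_i/fP_i$ and
\[
T_n=\bigoplus_{j\ge0}\overline P_{n-2j}.
\]
Define $T_n\to T_{n-1}$ by mapping the $j$th summand to the $(j-a)$th summand by $\sigma_a$, for $0\le a\le j$. By \eqref{E:homotopies} this makes $T_\bullet$ a complex of projective $B/(f)$-modules.

To compute its homology, filter it by $j$. The filtration is finite in each degree, and the $j$th factor is $\overline P_\bullet$ shifted up by $2j$. Since $f$ is not a zero divisor and $fN=0$, the homology of $\overline P_\bullet$ is $N$ in degrees $0$ and $1$, and is zero otherwise. The isomorphism $H_1(\overline P_\bullet)\cong N$ sends the class of $u\in P_1$, where $du=fv$, to the image of $v\in P_0$. Now $d\sigma_1v=fv$ for all $v\in P_0$. Hence the first differential of the spectral sequence maps $H_0$ of the $j$th factor isomorphically onto $H_1$ of the $(j-1)$th factor, for every $j\ge1$. It follows that $T_\bullet$ is a resolution of $N$.

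Finally, $\sigma_a$ carries the generators of $P_i$ into degrees at least $i+2a$, whereas $P_{i+2a-1}$ is generated in degree $i+2a-1$. So the image of every $\sigma_a$ lies in $B_{\ge1}P_\bullet$. As $B_{\geq 1}N=0$, the differentials of $\Hom_B(P_\bullet,N)$ and $\Hom_{B/(f)}(T_\bullet,N)$ are zero. This gives the formula. For even $n$ its right hand side contains $\End_B(N)\ne0$.
\end{proof}

\subsection{Regular Local Rings}
Recall that a complex over a commutative local ring is \emph{perfect} if it is quasi-isomorphic to a bounded complex of finitely generated free modules.

\begin{prop}\label{P:local}
Let $(Q,\fm)$ be a regular local ring, let $Q'$ be a regular quotient of $Q$, and let $0\ne f\in\fm^2$. Set $R=Q/(f)$ and $R'=Q'/(f)$. Let $M$ be a bounded complex of finitely generated $R'$-modules which is perfect over $R$.
\begin{enumerate}
\item[(a)] If the image of $f$ in $Q'$ is nonzero, then $M$ is perfect over $R'$.
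\item[(b)] If the image of $f$ in $Q'$ is zero, then $M$ is acyclic.
\end{enumerate}
\end{prop}

\begin{proof}
Write $Q'=Q/(t_1,\dots,t_c)$, where the $t_i\in\fm$ are linearly independent modulo $\fm^2$.

In case (a) the sequence $t_1,\dots,t_c,f$ is $Q$-regular, so $t_1,\dots,t_c$ is $R$-regular. In particular, every perfect complex over $R'$ is perfect over $R$. After truncating a free resolution of $M$ over $R'$, we may therefore assume that $M$ is a module. Since $f\in\fm^2$, the $t_i$ are part of a minimal generating set of the maximal ideal of $R$.

We now use a theorem of Nagata (see \cite[Section 2.2]{A2}). Let $t$ be a minimal generator of the maximal ideal of a Noetherian local ring $D$, and suppose that $t$ is not a zero divisor. The theorem says that a finitely generated $D/(t)$-module of finite projective dimension over $D$ has finite projective dimension over $D/(t)$. Applying it $c$ times proves (a).

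In case (b) we have $R'=Q'$. Let $K$ be the Koszul complex on a regular system of parameters of $Q'$. The complex $M\otimes_{Q'}K$ is obtained from $M$ by taking cones, so it is perfect over $R$. In the derived category of $Q'$ it is isomorphic to $M\otimes^{\mathbf L}_{Q'}Q/\fm$, which is a direct sum of shifts of $Q/\fm$. If $M$ is not acyclic, then this sum is nonzero by Nakayama's lemma. In that event $Q/\fm$ is perfect over $R$, so $R$ is regular. This is impossible because $0\ne f\in\fm^2$.
\end{proof}

\section{Slodowy Varieties and Tilting Bundles}\label{S:slodowy}

\subsection{}\label{SS:geometry}
Throughout this section $\chi=\kappa(z,-)$ is nilpotent and $e=Fz\in\cN$. Let
\[
X=\{(\fb,v)\mid \fb\text{ a Borel subalgebra of }\g,\ v\in\fb\}
\]
be the Grothendieck resolution, and let $\mu:X\to\g$ be the second projection. The variety $X$ is smooth and irreducible, and $\mu$ is projective and surjective. Reducing $v$ modulo $[\fb,\fb]$ defines a smooth morphism $\nu:X\to\fh$. The two resulting maps from $X$ to $\g/\!/G\cong\fh/W$ agree. The Springer resolution is $\widetilde\cN=\nu^{-1}(0)$. We regard functions on $\g$ and on $\fh$ as functions on $X$.

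Choose an $\mathfrak{sl}_2$-triple $(e,h,e')$, which is zero if $e=0$, and let $\varphi$ be the associated cocharacter. Then
\begin{equation}\label{E:transverse}
\g=\fz_\g(e')\oplus[\g,e],
\end{equation}
and $S=e+\fz_\g(e')$ is the Slodowy slice. The multiplicative group acts on $S$ by $t\cdot v=t^2\operatorname{Ad}(\varphi(t)^{-1})v$. The weights of $\varphi$ on $\fz_\g(e')$ are at most zero. Hence this action gives a grading of $k[S]$ in which the coordinate functions centered at $e$ have degree at least $2$. That is,
\begin{equation}\label{E:degree}
\{g\in k[S]\mid g(e)=0\}=k[S]_{\ge2}.
\end{equation}

The \emph{Slodowy variety} is the scheme theoretic preimage $Y$ of $S$ in $\widetilde\cN$. Since $S$ is transverse to the $G$-orbits, $Y$ is smooth of codimension $\dim\fh+\operatorname{codim}_\g S$ in $X$. It is connected, hence irreducible, because it is projective over $S$, the action above contracts $S$ to $e$, and the Springer fiber $\mu^{-1}(e)$ is connected. Thus $Y$ is a complete intersection in $X$. It is cut out by a basis of $\fh^*$ together with affine linear equations for $S$.

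\subsection{Critical Points}
For $y\in\g$ define $f_y\in k[\g]$ by $f_y(v)=\kappa(y,v-e)$. The following computation explains the appearance of $\cN\cap\fz_\g(e)$.

\begin{prop}\label{P:critical}
Let $y\in\cN\cap\fz_\g(e)$ and let $b=(\fb,e)\in Y$. If the differential of $f_y|_Y$ vanishes at $b$, then so does the differential of $f_y$ on $X$.
\end{prop}

\begin{proof}
Let $\fn=[\fb,\fb]$. The map $d\mu$ sends $T_bX$ onto $\fb+[\g,e]$ and $T_b\widetilde\cN$ onto $\fn+[\g,e]$. The space $T_bY$ is the preimage of $\fz_\g(e')$ in $T_b\widetilde\cN$. Also $df_y=\kappa(y,d\mu(-))$, and $\kappa(y,[\g,e])=0$ because $[y,e]=0$.

Let $u\in\fn$. By \eqref{E:transverse} we can write $u=v+w$ with $v\in\fz_\g(e')$ and $w\in[\g,e]$. Then $v\in\fn+[\g,e]$, so $v\in d\mu(T_bY)$. The hypothesis gives $\kappa(y,u)=\kappa(y,v)=0$. Hence $y\in\fn^\perp=\fb$. As $y$ is nilpotent, it lies in $\fn=\fb^\perp$. Therefore $y$ is orthogonal to $\fb+[\g,e]$, as required.
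\end{proof}

\subsection{Tilting Bundles}\label{SS:tilting}
Let $Z$ be a closed subscheme of $X$. A vector bundle $\cE$ on $Z$ is \emph{tilting} if $\Ext^i(\cE,\cE)=0$ for $i>0$, and $\RHom(\cE,\cF)\ne0$ for every nonzero object $\cF$ of the derived category of quasi-coherent sheaves. In that case $\End(\cE)^{\op}$ is finite over $k[\g]$, and there is a $k[\g]$-linear equivalence
\begin{equation}\label{E:equivalence}
\RHom(\cE,-):D^b(\operatorname{Coh}Z)\longrightarrow D^b(\End(\cE)^{\op}\text{-mod}).
\end{equation}
It is the restriction of an equivalence of unbounded derived categories (see \cite[Section 7]{HV}), so it preserves compact objects. Thus a finitely generated module has finite projective dimension if and only if the corresponding complex of sheaves is perfect at every closed point of $Z$.

We will need the following standard fact about restriction.

\begin{prop}\label{P:restrict}
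Let $\cE$ be a tilting bundle on $X$ and let $A=\End(\cE)^{\op}$. Suppose that the regular functions $g_1,\dots,g_c$ on $X$ define a subscheme $Z$ of pure codimension $c$. Then $\cE|_Z$ is tilting, and $\End(\cE|_Z)^{\op}=A/(g_1,\dots,g_c)$.
\end{prop}

\begin{proof}
Since $X$ is smooth, the Koszul complex on $g_1,\dots,g_c$ resolves $\cO_Z$. It follows that $\RHom(\cE|_Z,\cE|_Z)$ is computed by the Koszul complex of $\End(\cE)$ on $g_1,\dots,g_c$. This complex lies in nonpositive cohomological degrees, and its cohomology in degree $0$ is $\End(\cE)/(g_1,\dots,g_c)$. If $i:Z\to X$ is the inclusion, then
\begin{equation}\label{E:adjoint}
\RHom(\cE|_Z,\cF)\cong\RHom(\cE,i_*\cF),
\end{equation}
which is nonzero whenever $\cF$ is nonzero.
\end{proof}

\subsection{The Noncommutative Springer Resolution}
Let $\fm_e\subseteq k[\g]=Z_p$ be the maximal ideal of $e$, and let $\widehat Z$ be the $\fm_e$-adic completion of $Z_p$. The algebra $U\otimes_{Z_p}\widehat Z$ is a finite direct product indexed by central characters. Let $\widehat U_0$ be the factor belonging to the central character $0$. Its simple modules are the simple $U_\chi(\g)$-modules with central character $0$.

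The following results of Bezrukavnikov, Mirkovi\'c and Rumynin are the main external input to this paper.

\begin{theorem}[\cite{BM,BMR}]\label{T:BM}
Let $p$ be larger than a bound depending only on $\Phi$. There is a tilting bundle $\cE$ on $X$ such that the following hold for every nilpotent $\chi$, where $A=\End(\cE)^{\op}$.
\begin{enumerate}
\item[(a)] There is a $\widehat Z$-linear Morita equivalence between $\widehat U_0$ and $\widehat A=A\otimes_{k[\g]}\widehat Z$.
\item[(b)] The algebra $B=\End(\cE|_Y)^{\op}$ has a Koszul grading for which the map $k[S]\to B$ preserves degrees.
\end{enumerate}
\end{theorem}

The bundle $\cE$ and part (a) are in \cite[Sections 1.5--1.6]{BM}. They rest on the localization theorem of \cite{BMR}, and need only that $p$ exceed the Coxeter number. Part (b) is the Koszul property of \cite[Section 5.5]{BM}, together with the positivity of the grading established in \cite[Sections 5--6]{BM}. It is the source of the inexplicit bound on $p$.

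\subsection{Simple Modules over Hypersurfaces}
We can now combine the results of Section~\ref{S:hyper} with the geometry above.

\begin{prop}\label{P:infinite}
Let $N$ be a simple $A$-module with $\fm_eN=0$. Let $0\ne y\in\cN\cap\fz_\g(e)$ and set $f=f_y$. Then $\pd_{A/(f)}N=\infty$.
\end{prop}

\begin{proof}
We first check that $N$ is a simple $B_0$-module. Since $N$ is finite dimensional, $k[\fh]$ acts on it by evaluation at a point of $\fh$. This point has the same image in $\fh/W$ as the nilpotent element $e$, so it is $0$. By Section~\ref{SS:geometry} and Proposition~\ref{P:restrict}, $N$ is therefore a module for the quotient $B$ of $A$. The algebra $B/\fm_eB$ is graded by \eqref{E:degree}, and it is finite dimensional. Hence the image of $B_{\ge1}$ in it is a nilpotent ideal, and so $B_{\geq 1}N=0$.

Let $X_f\subseteq X$ and $Y_f\subseteq Y$ be the zero schemes of $f$, and let $i:Y_f\to X_f$ be the inclusion. Since $y\ne0$, the scheme $X_f$ is a divisor in $X$. Since $Y$ is integral, either $Y_f$ is a divisor in $Y$ or $Y_f=Y$. In both cases Proposition~\ref{P:restrict} shows that $\cE$ restricts to tilting bundles on $X_f$ and $Y_f$, with associated algebras $A/(f)$ and $B/(f)$.

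Let $\cF\in D^b(\operatorname{Coh}Y_f)$ correspond to the $B/(f)$-module $N$ under \eqref{E:equivalence}. By adjunction, as in \eqref{E:adjoint}, the complex $i_*\cF$ corresponds to $N$ viewed as an $A/(f)$-module. The equivalences are $k[\g]$-linear, so $\fm_e$ acts as zero on $\cF$. Thus $\cF$ is supported on $\mu^{-1}(e)$. We now choose a closed point $b$ of its support.

\medskip
\noindent\emph{Case 1: $f|_Y\neq0$.} Then $f$ is not a zero divisor in $B$. It lies in $B_{\ge2}$ by \eqref{E:degree} and Theorem~\ref{T:BM}(b). Proposition~\ref{P:koszul} gives $\pd_{B/(f)}N=\infty$. We may therefore choose $b$ so that $\cF_b$ is not perfect over $\cO_{Y,b}/(f)$. This local ring cannot be regular, so the differential of $f|_Y$ vanishes at $b$.

\medskip
\noindent\emph{Case 2: $f|_Y=0$.} Choose any $b$ for which $\cF_b$ is not acyclic. The differential of $f|_Y$ again vanishes at $b$.

\medskip
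In either case Proposition~\ref{P:critical} shows that $f$ lies in the square of the maximal ideal of $Q=\cO_{X,b}$. Apply Proposition~\ref{P:local} with $Q'=\cO_{Y,b}$ and $M=\cF_b$, using part (a) in Case 1 and part (b) in Case 2. It shows that $\cF_b$ is not perfect over $Q/(f)$. Hence $i_*\cF$ is not perfect at $b$, and $\pd_{A/(f)}N=\infty$.
\end{proof}

\section{Support Varieties for the Simple Modules}\label{S:simple}

\subsection{The Principal Central Character}
We start with the case to which Theorem~\ref{T:BM} applies directly.

\begin{prop}\label{P:principal}
Let $\chi$ be nilpotent and let $L$ be a simple $U_\chi(\g)$-module with central character $0$. Then $\cN\cap\fz_\g(\chi)\subseteq\cV_\g(L)$.
\end{prop}

\begin{proof}
Keep the notation of Section~\ref{S:slodowy}. Let $0\ne x\in\cN\cap\fz_\g(\chi)$. Then $y=Fx$ is a nonzero element of $\cN\cap\fz_\g(e)$, and \eqref{E:pcenter} identifies $f=x^p-\chi(x)^p$ with $f_y$.

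Suppose that $x\notin\cV_\g(L)$. By Proposition~\ref{P:free}, $L$ has a finite projective resolution over $U/(f)$. The ring $\widehat Z$ is flat over $Z_p$, and $L\otimes_{Z_p}\widehat Z=L$. Hence $L$ has finite projective dimension over $\widehat U_0/(f)$.

Let $N$ be the simple $\widehat A$-module which corresponds to $L$ under Theorem~\ref{T:BM}(a). Because the equivalence is $\widehat Z$-linear, we have $\fm_eN=0$, and $n_0=\pd_{\widehat A/(f)}N$ is finite. In particular $N$ is a simple $A$-module. For any finitely generated $A/(f)$-module $M$, the group $\Ext^n_{A/(f)}(N,M)$ is killed by $\fm_e$. So for $n>n_0$ flat base change gives
\[
\Ext^n_{A/(f)}(N,M)\cong\Ext^n_{A/(f)}(N,M)\otimes_{Z_p}\widehat Z
\cong\Ext^n_{\widehat A/(f)}(N,M\otimes_{Z_p}\widehat Z)=0.
\]
Thus $\pd_{A/(f)}N\le n_0$, which contradicts Proposition~\ref{P:infinite}.
\end{proof}

\subsection{Translation Functors}
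Let $\chi$ be nilpotent. The central character of a simple $U_\chi(\g)$-module is then the reduction modulo $p$ of an integral weight $\lambda$. If it is regular, one can take $\lambda$ in the interior of the fundamental alcove. There is then a translation functor $T_\lambda^0$ from the $U_\chi(\g)$-modules with generalized central character $\lambda$ to those with generalized central character $0$. It is an equivalence of categories, and $T_\lambda^0M$ is a direct summand of $M\otimes E$ for a finite dimensional $G$-module $E$. See \cite[Section B]{J} or \cite[Section 6.1]{BMR}.

The way these functors are used below is standard; compare \cite[Section 4.6]{BKN}.

\begin{prop}\label{P:nilpotent}
Let $\chi$ be nilpotent and let $L$ be a simple $U_\chi(\g)$-module with regular central character. Then $\cN\cap\fz_\g(\chi)\subseteq\cV_\g(L)$.
\end{prop}

\begin{proof}
The module $T^0_\lambda L$ is simple and has central character $0$. By Proposition~\ref{P:principal} and \eqref{E:tensor},
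\[
\cN\cap\fz_\g(\chi)\subseteq\cV_\g(T_\lambda^0L)\subseteq\cV_\g(L\otimes E)\subseteq\cV_\g(L).\qedhere
\]
\end{proof}

\subsection{Arbitrary $p$-Characters}
We can now prove the main theorem.

\begin{theorem}\label{T:main}
Let $G$ be a simply connected semisimple group with root system $\Phi$, and let $p$ be larger than the bound of Section~\ref{SS:setup}, which depends only on $\Phi$. Let $\chi\in\g^*$, and let $L$ be a simple $U_\chi(\g)$-module with regular central character. Then
\[
\cV_\g(L)=\cN\cap\fz_\g(\chi).
\]
\end{theorem}

\begin{proof}
By \eqref{E:upper} it is enough to prove the inclusion $\supseteq$. Write $\chi=\kappa(z,-)$, and let $z=z_s+z_n$ be the Jordan decomposition. The statement is invariant under conjugation by $G$. So we may assume that $z_s\in\fh$, that $\fl=\fz_\g(z_s)$ is a standard Levi subalgebra, and that $z_n\in\fl\cap\fn^+$. Write $\g=\fu^-\oplus\fl\oplus\fu^+$, where $\fp=\fl\oplus\fu^+$ is the standard parabolic subalgebra. Then $\chi$ vanishes on $\fu^-$ and on $\fn^+$.

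By the theorem of Kac and Weisfeiler \cite{KW}, in the form given in \cite[Section 3]{FP}, there is a simple $U_\chi(\fl)$-module $L'$ such that
\[
L\cong U_\chi(\g)\otimes_{U_\chi(\fp)}L',
\]
where $\fu^+$ acts as zero on $L'$. Since $\chi(\fu^-)=0$, the PBW theorem gives a decomposition of $\fl$-modules
\begin{equation}\label{E:summand}
L=L'\oplus\fu^-L.
\end{equation}

We have $\fl=\fc\oplus\fl'$, where $\fc$ is the center of $\fl$ and $\fl'=[\fl,\fl]$. The nilpotent elements of $\fl$ lie in $\fl'$, and $\fz_\g(\chi)=\fl\cap\fz_\g(z_n)$. If $\fl'=0$, there is nothing to prove. Otherwise $\fl'$ is the Lie algebra of a simply connected semisimple group, namely the derived group of the Levi subgroup. As $z_s\in\fc$ is orthogonal to $\fl'$, the form $\chi'=\chi|_{\fl'}$ is the restriction of $\kappa(z_n,-)$. Hence $\chi'$ is nilpotent, and
\begin{equation}\label{E:centralizers}
\cN\cap\fz_\g(\chi)=\cN\cap\fz_{\fl'}(\chi').
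\end{equation}

The center $\fc$ acts on $L'$ by scalars, so $L'$ is a simple $U_{\chi'}(\fl')$-module. We claim that its central character is regular. Since $\chi(\fn^+)=0$, there is a nonzero vector in $L'$ of some weight $\lambda\in\fh^*$ which is killed by $\fl\cap\fn^+$. As a vector of $L$ it is killed by $\fn^+$. So $L$ has central character $\lambda$, and $(\lambda+\rho)(h_\alpha)\neq0$ for all $\alpha\in\Phi$. On the coroots of $\fl'$ the weight $\rho$ agrees with the half sum of the positive roots of $\fl'$. This proves the claim.

Now let $0\ne x\in\cN\cap\fz_\g(\chi)$. By \eqref{E:centralizers} and Proposition~\ref{P:nilpotent} applied to $\fl'$, the module $L'$ is not free over $U_\chi(kx)$. This algebra is local, so direct summands of free modules are free. By \eqref{E:summand}, $L$ is not free over it either. That is, $x\in\cV_\g(L)$.
\end{proof}

\subsection{Complexity and Tensor Products}
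The theorem has the following consequences. By the rank of an algebraic group we mean the dimension of a maximal torus.

\begin{corollary}\label{C:complexity}
Let $L$ and $L'$ be simple $\g$-modules with regular central characters and with $p$-characters $\chi$ and $\chi'$, respectively.
\begin{enumerate}
\item[(a)] The variety $\cV_\g(L)$ is irreducible, and
\[
\cx(L)=\dim Z_G(\chi)-\operatorname{rank}Z_G(\chi).
\]
\item[(b)] The $U_{\chi+\chi'}(\g)$-module $L\otimes L'$ is projective if and only if no nonzero nilpotent element of $\g$ centralizes both $\chi$ and $\chi'$.
\end{enumerate}
\end{corollary}

\begin{proof}
For our $p$ the identity component of $Z_G(\chi)$ has Lie algebra $\fz_\g(\chi)$. It is the semidirect product of a connected reductive group $H$ and its unipotent radical $R$. An element of $\fz_\g(\chi)$ is nilpotent exactly when its component in $\operatorname{Lie}H$ is nilpotent. Hence $\cN\cap\fz_\g(\chi)$ is the product of $\operatorname{Lie}R$ with the nilpotent cone of $H$, and the latter is irreducible of dimension $\dim H-\operatorname{rank}H$. Together with Theorem~\ref{T:main} this proves (a).

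A module is projective exactly when its complexity is zero. So (b) follows from \eqref{E:tensor} and Theorem~\ref{T:main}.
\end{proof}

For example, let $G=SL_n$ and let $\chi$ be nilpotent. Let $c_1\ge c_2\ge\cdots$ be the column lengths of the partition given by its Jordan type. Then every simple $U_\chi(\g)$-module with regular central character has complexity $\sum_ic_i^2-c_1$. This is $n^2-n$ for $\chi=0$, and $n-1$ for $\chi$ regular nilpotent.

\subsection{}
We close with a comment on the hypotheses. Regularity cannot be omitted from Theorem~\ref{T:main}: already for $\chi=0$ the simple modules with singular central character have smaller varieties \cite{DNP}. Our argument does not determine the varieties of such modules for general $\chi$. It also gives no information at primes for which Theorem~\ref{T:BM}(b) is unavailable.

\end{document}
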